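# A short proof of the Braverman–Cecchini finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman and Cecchini proved that a Schrödinger-type operator on a bundle of modules over a finite von Neumann algebra has a finite spectral counting function below the level of its potential at infinity. We give a direct proof: a section in a low spectral subspace is determined by finitely many local Fourier coefficients. The count uses only Parseval's identity and the rank–nullity formula. We also give short, self-contained proofs of their other four theorems, on self-adjointness, Fredholmness and stability of the index.

## 1. Introduction

### Setting

Let $A$ be a von Neumann algebra with a finite faithful normal trace $\tau$. A *module* is a Hilbert space with an $A$-action that is unitarily isomorphic to a closed $A$-invariant subspace of $\ell^2(A)\otimes\ell^2(\mathbb N)$. It has *finite type* if it embeds in some $\ell^2(A)^m$. Its dimension $\dim=\dim_\tau$ is the trace of the orthogonal projection onto it, and is finite for modules of finite type.

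Dimension is additive on orthogonal sums and invariant under $A$-linear unitaries. By polar decomposition, every bounded $A$-linear map $S:U\to U'$ therefore satisfies
$$\dim U=\dim\ker S+\dim\overline{SU} \tag{1}$$
(see [Lü, Theorem 1.12]). In particular, $\dim U\le\dim U'$ if $S$ is injective. We need nothing else about dimension.

Let $(M,g)$ be a complete Riemannian $n$-manifold with an arbitrary smooth positive measure. Let $E^\pm$ be smooth Hermitian bundles of modules of finite type. Let $D:C_c^\infty(E^+)\to C_c^\infty(E^-)$ be an $A$-linear first-order differential operator with formal adjoint $D^*$.

In a chart we always trivialize the bundles unitarily and absorb the square root of the density into the sections. Then $L^2$ norms are taken with respect to Lebesgue measure, and
$$D=\sum_{j=1}^n a_j(x)\partial_j+a_0(x),\qquad \sigma(x,\xi)=\sum_{j=1}^n\xi_ja_j(x).$$
The $a_j(x)$ are bounded $A$-linear maps depending smoothly on $x$. As in [BC], we assume throughout that
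$$\|\sigma(x,\xi)\|\le c|\xi|_g .$$

We call $D$ *elliptic* if the operator $\sigma(x,\xi)$ is bounded below for each $x$ and each $\xi\ne0$. No uniformity in $x$ is required. This is the sense in which "injective symbol" is used in [BC], and Section 5 shows that a merely one-to-one symbol would not suffice.

Let $V$ be a measurable, locally bounded, self-adjoint $A$-linear endomorphism of $E^+$, and put $H=D^*D+V$.

### The theorems

Theorem numbers from [BC] refer to its arXiv version. The main result is the following.

**Theorem 1** ([BC, Theorem 2.9]). *Let $D$ be elliptic, and let $V\ge C$ outside a compact set $K$. Then the closure $\overline H$ is self-adjoint, and*
$$N_\tau(\lambda;H):=\dim\operatorname{Ran}\mathbf 1_{(-\infty,\lambda]}(\overline H)<\infty\qquad\text{for all }\lambda<C.$$

The self-adjointness assertion is the case of constant $q$ in the next theorem.

**Theorem 2** ([BC, Theorems 2.3 and 2.5], here without ellipticity).

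(a) *The operator $\mathcal D=\begin{pmatrix}0&D^*\\ D&0\end{pmatrix}$ is essentially self-adjoint on $C_c^\infty$.*

(b) *Suppose $V\ge-q$, where $q\ge1$ is a function such that $q^{-1/2}$ is globally Lipschitz and $q^{-1}g$ is complete. Then $H$ is essentially self-adjoint on $C_c^\infty$.*

For a smooth $A$-linear bundle map $F:E^+\to E^-$, put $\mathcal F=\begin{pmatrix}0&F^*\\ F&0\end{pmatrix}$. The operator $D+F$ is of *Callias type* if $\{\mathcal D,\mathcal F\}=\mathcal D\mathcal F+\mathcal F\mathcal D$ has order zero and, for some $\varepsilon_0>0$,
$$\mathcal F(x)^2\ge\|\{\mathcal D,\mathcal F\}(x)\|+\varepsilon_0\quad\text{outside a compact set.}$$

A closed $A$-linear operator $T$ is *$\tau$-Fredholm* if $\dim\ker T<\infty$ and $\operatorname{Ran}T$ contains a closed submodule $L$ with $\dim L^\perp<\infty$. Its index is $\operatorname{ind}_\tau T=\dim\ker T-\dim\ker T^*$.

**Theorem 3** ([BC, Theorems 2.19 and 2.21]). *Let $\mathcal D$ be elliptic, that is, let both $D$ and $D^*$ be elliptic. Then the closure of a Callias-type operator $D+F$ is $\tau$-Fredholm. Two Callias-type operators $D+F_0$ and $D+F_1$ have the same index if $F_0=F_1$ outside a compact set.*

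### Previous proofs

For bundles of finite rank these results are classical; see [An, BMS]. In the generality above they are due to Braverman and Cecchini.

Their proof of Theorem 1 first establishes an a priori estimate on the domain of $\overline H$. It then extends the bundles and the elliptic operator from a neighbourhood of $K$ to a closed manifold, transplants low-energy subspaces there, and applies a variational principle. Finiteness on the closed manifold is imported from the pseudodifferential calculus of Burghelea, Friedlander, Kappeler and McDonald [BFKM]. So is the $H^2_{\rm loc}$ regularity used for self-adjointness. For Theorem 3 they also prove a spectral characterization of $\tau$-Fredholmness and invoke Breuer's homotopy theorem [Br].

The other route I know to results of this kind uses generalized compact operators. See Vaillant [Va, §5] for coverings, and Bunke [Bu], Ebert [Eb], Cecchini [Ce] and Fries [Fr] for Hilbert $C^*$-modules. Ebert's proof uses the theory of regular operators, Gårding's inequality and the Rellich lemma of Mishchenko and Fomenko. The recent Fredholm criterion [Fr, Theorem 1.3] takes regularity of the operator and local Sobolev regularity of its domain as hypotheses. To obtain Theorem 1 from such $C^*$-module results, one must still pass to Hilbert spaces and spectral projections.

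### What is new

The contribution is a proof that needs none of these theories.

| Step | In [BC] | Here |
|---|---|---|
| Finiteness | Extension to a closed manifold, variational principle, [BFKM] | Fourier series on a cube |
| Local regularity | Pseudodifferential calculus | One commutator identity |
| Fredholmness and index | Spectral characterization, Breuer's theorem | Formula (1) |

There are two by-products. One is the explicit bound (6) for $N_\tau$. The other is that Theorem 2(b) needs no ellipticity. In finite rank, Lesch [Le, §2] proved such a theorem under an extra local regularity assumption, which he conjectured to be automatic. Lemma 5(b) below shows that it is.

The individual devices are classical. We freeze coefficients as in Gårding's inequality and truncate Fourier series as in Rellich's lemma. Counting spectrum by finite-rank corrections appears in the von Neumann setting in Shubin [Sh]. Lemma 5(a) is Friedrichs' lemma [Fd]. Theorem 2(a) without ellipticity is already in [Eb]. The cutoffs in Theorem 2 come from the method of Rofe-Beketov, Oleinik and Shubin, as used in [Le, BMS, BC]. Bordering an operator by a finite-rank map, as in Section 4, is standard in Fredholm theory.

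## 2. Proof of the main theorem

**Proposition 4.** *Let $D$ be elliptic, let $V\ge C$ outside a compact set $K$, and let $\kappa<C$. Then there are a module $Z$ of finite type and a bounded $A$-linear map $\Phi:L^2(E^+)\to Z$ such that*
$$(Hu,u)+\|\Phi u\|^2\ge\kappa\|u\|^2\qquad\text{for all }u\in C_c^\infty(E^+). \tag{2}$$

*Proof. Step 1: one cube.* Take a chart centred at any point of $M$. By ellipticity and compactness of the unit sphere in $\mathbb R^n$, there is $\delta>0$ with $|\sigma(0,\xi)v|\ge2\delta|\xi||v|$ for all $\xi$ and $v$. Choose an open cube $Q$ about $0$, of side $\ell$ and with closure in the chart, so small that
$$\sum_{j=1}^n\|a_j(x)-a_j(0)\|^2\le\delta^2\qquad(x\in Q).$$

A smooth section $w$ supported in $Q$ has fibre-valued Fourier coefficients
$$\hat w(\xi)=\ell^{-n/2}\int_Qe^{-i\xi\cdot x}w(x)\,dx,\qquad\xi\in(2\pi/\ell)\mathbb Z^n .$$
Parseval's identity holds for functions with values in any Hilbert space. It gives $\|\sum_{j\ge1}a_j(0)\partial_jw\|\ge2\delta\|\nabla w\|$. Replacing $a_j(0)$ by $a_j(x)$ costs at most $\delta\|\nabla w\|$, so
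$$\delta\|\nabla w\|\le\|Dw\|+\sup_Q\|a_0\|\,\|w\|. \tag{3}$$
Parseval's identity also gives, for every $R>0$,
$$\|w\|^2\le\sum_{|\xi|\le R}|\hat w(\xi)|^2+R^{-2}\|\nabla w\|^2. \tag{4}$$

*Step 2: cover $K$.* Choose finitely many such cubes $Q_i$ and real functions $\theta_i\in C_c^\infty(Q_i)$ with $\sum\theta_i^2\ge1$ on $K$. Put
$$\Phi_Ru=\big(\widehat{\theta_iu}(\xi)\big)_{i,\ |\xi|\le R}.$$
This is a bounded $A$-linear map from $L^2(E^+)$ into a direct sum $Z$ of $O((1+R)^n)$ fibres.

Apply (3) and (4) to $w=\theta_iu$, use $D(\theta_iu)=\theta_iDu+\sigma(d\theta_i)u$, and sum over $i$. This gives
$$\int_K|u|^2\le\|\Phi_Ru\|^2+\gamma R^{-2}\big(\|Du\|^2+\|u\|^2\big), \tag{5}$$
with $\gamma>0$ independent of $u$ and $R$.

*Step 3: choose $R$.* Since $V$ is locally bounded, $V\ge C-b\mathbf 1_K$ for some $b>0$. Choose $R$ so that $b\gamma R^{-2}=\min(1,C-\kappa)$. Then (5) gives
$$(Hu,u)\ \ge\ \|Du\|^2+C\|u\|^2-b\int_K|u|^2\ \ge\ \kappa\|u\|^2-b\|\Phi_Ru\|^2 .$$
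Take $\Phi=\sqrt b\,\Phi_R$. ∎

**Proof of Theorem 1.** The operator $\overline H$ is self-adjoint by Theorem 2(b), which is proved independently in Section 3. It commutes with the unitaries of $A$, so $U=\operatorname{Ran}\mathbf 1_{(-\infty,\lambda]}(\overline H)$ is a module. It is bounded below, so $U\subset\operatorname{Dom}\overline H$.

Take $\kappa=(\lambda+C)/2$ in Proposition 4. Inequality (2) passes to the closure, and therefore
$$\|\Phi u\|^2\ge(\kappa-\lambda)\|u\|^2\qquad(u\in U).$$
Thus $\Phi$ is injective on $U$. By (1), $\dim U\le\dim Z<\infty$. ∎

The choice of $R$ gives a quantitative statement. If $V\ge C-b\mathbf 1_K$ with $b>0$, then
$$N_\tau(\lambda;H)\le c_{K,D}\Big(1+b+\frac b{C-\lambda}\Big)^{n/2}\qquad(\lambda<C), \tag{6}$$
where $c_{K,D}$ does not depend on $V$, $b$, $C$ or $\lambda$. For closed $M$, take $K=M$, $V=0$ and $b=C=\lambda+1$. This yields $N_\tau(\lambda;D^*D)=O(\lambda^{n/2})$ as $\lambda\to\infty$, and so reproves the finiteness that [BC] imports from [BFKM].

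## 3. Self-adjointness

This section uses neither ellipticity nor the algebra $A$. Derivatives are taken in the sense of distributions.

**Lemma 5.**

(a) *If $w$ has compact support and $w,Dw\in L^2$, then there are $w_j\in C_c^\infty$, supported in one compact set, with $w_j\to w$ and $Dw_j\to Dw$ in $L^2$.*

(b) *If $u$ and $D^*Du$ lie in $L^2_{\rm loc}$, then so does $Du$.*

*Proof.* We work with Hilbert-space-valued functions on $\mathbb R^n$ and their usual Sobolev spaces $H^s$. For $0<\varepsilon\le1$, let $J=(1-\varepsilon\Delta)^{-1}$ be the Fourier multiplier $(1+\varepsilon|\xi|^2)^{-1}$. It maps $H^s$ to $H^{s+2}$. On $L^2$ it has norm at most $1$ and tends strongly to the identity as $\varepsilon\to0$.

Let $X$ be any first-order operator with smooth, compactly supported, operator-valued coefficients. Since $XJ-JX=J[1-\varepsilon\Delta,X]J$, we have
$$XJ=JX+B_XJ,\qquad B_X=\varepsilon J[X,\Delta]. \tag{7}$$
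Because $\Delta$ is scalar, $[X,\Delta]$ has order at most two. We can therefore write it as $\sum_{|\alpha|\le2}\partial^\alpha\circ c_\alpha$ with bounded coefficients $c_\alpha$. Each multiplier $\varepsilon J\partial^\alpha$ has norm at most $1$. Hence **$B_X$ is bounded on $L^2$ uniformly in $\varepsilon$.** It is $O(\varepsilon)$ on each test function, so it also tends strongly to $0$.

(a) By a partition of unity, we may assume that $w$ is supported in a chart. Take a test function $\psi$ in that chart with $\psi=1$ on $\operatorname{supp}w$, and put $X=D\circ\psi$. Then $\psi Jw\to w$, and (7) gives
$$D(\psi Jw)=JXw+B_XJw\longrightarrow Xw=Dw .$$
Finally, approximate each $Jw$ in $H^1$ by test functions and multiply them by $\psi$.

(b) Let $\psi$ be a real test function in a chart, and put
$$X=\psi D,\qquad Y=\psi D^*-[D^*,\psi].$$
The bundle map $[D^*,\psi]$ commutes with $\psi$, and its adjoint is $-\sigma(d\psi)$. Hence
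$$YX=\psi^2D^*D,\qquad Y^*=X+2\sigma(d\psi).$$

Set $u$ equal to zero outside a compact neighbourhood of $\operatorname{supp}\psi$ in the chart. This does not change $h=Xu$. We now have $u\in L^2$, $h\in H^{-1}$ and $Yh\in L^2$.

Both $Jh$ and $Ju$ lie in $H^1$, so $(Jh,Y^*Ju)=(YJh,Ju)$. Expanding each side by (7) gives
$$\|Jh\|^2+\big(Jh,(B_X+2\sigma(d\psi))Ju\big)=(JYh+B_YJh,\,Ju).$$
Consequently
$$\|Jh\|^2\le\|Yh\|\,\|u\|+\beta\,\|Jh\|\,\|u\|,$$
with $\beta$ independent of $\varepsilon$. So $\|Jh\|$ stays bounded as $\varepsilon\to0$. Monotone convergence on the Fourier side shows that $h=\psi Du$ lies in $L^2$. ∎

**Proof of Theorem 2.** Treating components separately, we may assume that $M$ is connected. In part (a), take $q=1$.

Put $\rho=q^{-1/2}\le1$, and let $r$ be the distance from a fixed point in the complete metric $\rho^2g$. By the Hopf–Rinow theorem, closed balls in a complete, locally compact length space are compact [BBI, §2.5]. Thus the functions $\chi_k=\max(0,1-r/k)$, $k\ge1$, are Lipschitz and compactly supported. They satisfy
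$$0\le\chi_k\le1,\qquad\chi_k\to1\ \text{pointwise},\qquad|d\chi_k|\le\rho/k\ \text{ a.e.}$$
If $u,Du\in L^2_{\rm loc}$, the rule $D(\varphi u)=\varphi Du+\sigma(d\varphi)u$ holds for Lipschitz $\varphi$, as one sees by mollifying $\varphi$.

(a) Let $u,Du\in L^2$. By Lemma 5(a), $\chi_ku$ lies in the domain of the closure of $D$. Moreover $\chi_ku\to u$ and
$$D(\chi_ku)=\chi_kDu+\sigma(d\chi_k)u\to Du .$$
So the minimal and maximal extensions of $D$ coincide. The same argument applies to $D^*$, and (a) follows.

(b) It suffices to show that if $u\in L^2$ solves $Hu=\pm iu$ in distributions, then $u=0$. Since $Vu\in L^2_{\rm loc}$, Lemma 5(b) gives $Du\in L^2_{\rm loc}$. For a real, compactly supported Lipschitz function $\varphi$, Lemma 5(a) allows us to test the equation against $\varphi^2u$:
$$\pm i\|\varphi u\|^2=\|\varphi Du\|^2+2\big(\varphi Du,\sigma(d\varphi)u\big)+(V\varphi u,\varphi u). \tag{8}$$

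Let $\Lambda$ be the Lipschitz constant of $\rho$, and put $y_k=\|\rho\chi_kDu\|$. First take the real part of (8) with $\varphi=\rho\chi_k$. Here $\varphi^2V\ge-1$ and $|d\varphi|\le\Lambda+1$, so
$$y_k^2\le\|u\|^2+2c(\Lambda+1)\,y_k\|u\| .$$
Thus the sequence $y_k$ is bounded. Next take the imaginary part of (8) with $\varphi=\chi_k$:
$$\|\chi_ku\|^2\le\frac{2c}k\,y_k\|u\|\longrightarrow0 .$$
Hence $u=0$. ∎

## 4. Callias-type operators

**Proof of Theorem 3.** Let $T$ be the closure of $D+F$. By Theorem 2(a) applied to $D+F$, the adjoint $T^*$ is the closure of $D^*+F^*$. The Callias condition gives, on test sections,
$$T^*T=D^*D+V_+,\qquad TT^*=DD^*+V_-,$$
where $V_\pm$ are smooth and $V_\pm\ge\varepsilon_0$ outside a compact set.

Apply Proposition 4 with $\kappa=\varepsilon_0/2$, put $\delta=\sqrt\kappa$, and pass to the closure. We obtain a map $\Phi$ into a module $Z$ of finite type such that
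$$S=(T,\Phi):\operatorname{Dom}T\to L^2(E^-)\oplus Z\quad\text{satisfies}\quad\|Su\|\ge\delta\|u\|. \tag{9}$$
In particular, $\Phi$ is injective on $\ker T$, so $\dim\ker T<\infty$. The same argument for $T^*$ gives $\dim\ker T^*<\infty$.

*Fredholmness.* The operator $S$ is closed and bounded below, so its range is closed. Let $W=(\operatorname{Ran}S)^\perp$, and let $\pi_1:W\to L^2(E^-)$ and $\pi_2:W\to Z$ be the coordinate projections. Since $W^\perp=\operatorname{Ran}S$,
$$\begin{aligned}
\ker\pi_2&=\ker T^*\oplus0,\\
(\pi_2W)^\perp&=\{z:(0,z)\in\operatorname{Ran}S\}=\Phi(\ker T),\\
(\pi_1W)^\perp&=\{v:(v,0)\in\operatorname{Ran}S\}\subset\operatorname{Ran}T .
\end{aligned}$$
The first two lines and (1) give
$$\dim W=\dim\ker T^*+\dim Z-\dim\ker T<\infty .$$
By the third line, $L=(\pi_1W)^\perp$ is a closed submodule of $\operatorname{Ran}T$, and $\dim L^\perp\le\dim W$ by (1). So $T$ is $\tau$-Fredholm, and
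$$\operatorname{ind}_\tau T=\dim Z-\dim W. \tag{10}$$
This computation applies to any bounded $A$-linear $\Phi$ into a module of finite type for which $(T,\Phi)$ is bounded below.

*Stability.* The map $G=F_1-F_0$ has compact support, so it is bounded on $L^2$. For $0\le t\le1$ the operators $D+F_0+tG$ are of Callias type, and their closures $T_t$ have a common domain.

Fix $t$, and choose $\Phi$ and $\delta$ as in (9) for $T_t$. Let $s\in[0,1]$ satisfy $|s-t|\,\|G\|<\delta/2$. Then $S_s=(T_s,\Phi)$ and $S_t=(T_t,\Phi)$ are both bounded below by $\delta/2$. So (10) holds for both, with the same $Z$ and with the complements $W_s$ and $W_t$ of their ranges.

The orthogonal projection $W_s\to W_t$ is injective. Indeed, a vector $y$ in its kernel has the form $y=S_tu$ and is orthogonal to $S_su$. Therefore
$$\|y\|^2=\big(y,(S_t-S_s)u\big)\le\frac2\delta\,|s-t|\,\|G\|\,\|y\|^2,$$
which forces $y=0$. Hence $\dim W_s\le\dim W_t$, and exchanging $s$ and $t$ gives equality. By (10), the index of $T_t$ is locally constant in $t$, and so it is constant on $[0,1]$. ∎

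## 5. The meaning of ellipticity

The paper [BC] assumes that the symbol "is injective so that $D$ is elliptic". Its proofs then apply elliptic theory to $D^*D$ and, for Callias-type operators, to $\mathcal D$. Our hypotheses spell out that usage. Two examples show that the weaker literal readings would make the theorems false. In both, $K=M$, so the conditions at infinity are vacuous.

1. *In Theorem 1, "bounded below" cannot be replaced by "one-to-one".* Take $A=L^\infty(0,1)$ with the Lebesgue trace, $M=\mathbb R/2\pi\mathbb Z$ and fibre $L^2(0,1)$. Let $V=0$ and $D=t\,\partial_x$, where $t$ is the variable in $(0,1)$. The symbol is one-to-one and has norm $|\xi|$. But for every $\lambda>0$,
$$N_\tau(\lambda;H)=\int_0^1\#\{k\in\mathbb Z:t^2k^2\le\lambda\}\,dt=\infty .$$

2. *In Theorem 3, ellipticity of $D$ alone is not enough.* Take $A=\mathbb C$ and $F=0$, and let $D$ be the exterior derivative from functions to $1$-forms on the two-torus. Its cokernel is infinite-dimensional.
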